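\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\defn}{\textsf}

\title{Sprinkling one sphere at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Benjamini and Tassion proved that if an $\eps$-percolation is added
  to a subgraph of $\Z^d$, $d\ge2$, with no finite component, then the
  resulting graph is connected and dominates highly supercritical
  percolation on large scales. We give a short proof of their theorem,
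  based on a spanning tree and a first moment. It also improves their
  finite-volume estimate from stretched exponential to exponential.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $X$ be a deterministic set of edges of $\Z^d$, $d\ge 2$, which is
\defn{everywhere percolating}: the graph $(\Z^d,X)$ has no finite
component. Let $\omega$ be a Bernoulli bond percolation of density
$\eps>0$, and put $Y=X\cup\omega$. Benjamini, H\"aggstr\"om and
Schramm~\cite{BHS} conjectured that $Y$ is connected and behaves on
large scales like supercritical percolation, and proved this for $d=2$
by duality. Benjamini and Tassion~\cite{BT} settled the conjecture in
all dimensions. This note gives a simpler proof of their theorem. The
only outside fact it uses is that Bernoulli percolation of high density
percolates in a half-plane.

The main work in~\cite{BT} is to show that, with high probability, all
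the vertices of a box are connected inside the box twice as large. The
argument counts components while sprinkling from the outside inwards.
It uses a union bound over cuts in a highly connected multigraph,
repeated over several rounds of sprinkling. It also needs a separate
treatment of the components that stop inside an annulus, and a
pigeonhole argument to find an annulus in which these are few. The
method has been adapted to the Gaussian free field~\cite{DGRS}, to
graphs of polynomial growth~\cite{CMT}, and to the FK-Ising model and
random currents~\cite{Sev,GPPS}, where the large components are dense
but do not cover every vertex. The shortest version we know is that of
Severo~\cite[Section~2.1]{Sev}. It retains the union bound, the two
kinds of components and the pigeonhole argument.

From~\cite{BT} we keep the idea of counting components from the outside
inwards. Our contribution is the observation that the three steps above
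become unnecessary if one sprinkles on a single sphere at a time and
follows the \emph{expected} number of components. A sphere is
connected, so the $k$ components that meet it can be joined using $k-1$
of its edges. On average, a fraction $\eps$ of these edges is open.

Peeling a box layer by layer is a classical device
(see~\cite[Lemma~7.89]{Gri}), and Hansen and
Klausen~\cite[Appendix~C]{HK} use it to make a number of unattached
points decay geometrically. Those arguments take as input a good
understanding of the supercritical phase, such as percolation in slabs.
Here percolation in slabs is one of the conclusions.

\subsection{Main results}
\label{sec:main-results}

Write $\Lambda_n=\{-n,\ldots,n\}^d$. Given $n\ge1$, associate to each
edge $e=\{x,y\}$ of $\Z^d$ the box
\[
  B_e=n(x+y)+\Lambda_{2n}.
\]
The \defn{renormalized process} $Y^{(n)}$ consists of the edges
$e=\{x,y\}$ such that $2nx$ and $2ny$ are $Y$-connected inside $B_e$.
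The remaining terminology is collected in Section~\ref{sec:notation}.

\begin{theorem}[Benjamini--Tassion~\cite{BT}]
  \label{thm:main}
  Let $d\ge2$ and $0<\eps\le1$. Suppose that $X$ is an everywhere
  percolating subgraph of $\Z^d$ and $\omega$ is an
  $\eps$-percolation. Then $Y=X\cup\omega$ has the following
  properties.
  \begin{enumerate}[(i)]
  \item\label{item:1} Almost surely, $Y$ is connected.
  \item\label{item:2} For some $q=q(\eps,d)<1$, almost surely
    $p_c(Y)\le q$.
  \item\label{item:3} Almost surely, $Y$ percolates in the half-space
    $\Z^{d-1}\times\N$.
  \item\label{item:4} For some $L=L(\eps,d)$, almost surely $Y$
    percolates in the slab $\Z^2\times\{0,\ldots,L\}^{d-2}$.
  \item\label{item:5} Given $p<1$, the process $Y^{(n)}$ stochastically
    dominates a $p$-percolation for every $n\ge n_0(p,\eps,d)$.
  \end{enumerate}
\end{theorem}

The theorem is deduced from the following finite-volume estimate.

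\begin{lemma}
  \label{lem:exponential}
  In the setting of Theorem~\ref{thm:main}, for every $n\ge1$,
  \[
    \P{\text{any two vertices of $\Lambda_n$ are $Y$-connected inside
        $\Lambda_{2n}$}}
    \ge 1-2d(4n+1)^{d-1}(1-\eps)^n.
  \]
\end{lemma}

\noindent\textbf{Remarks.}

\textbf{a.} The error term in~\cite[Lemma~1.1]{BT} is $Ce^{-c\sqrt n}$.
For $\eps<1$, exponential decay is the best possible. Indeed, let $X$
consist of all the lines parallel to the first axis. With probability
$(1-\eps)^{2(d-1)(4n+1)}$, no edge of $Y$ joins that axis to the rest
of $\Lambda_{2n}$.

\textbf{b.} The proof of Lemma~\ref{lem:exponential} does not use
independence between the edges of one sphere. It only needs each of
them to be open with conditional probability at least $\eps$, given the
configuration on the larger spheres.

\subsection{Questions}
\label{sec:questions}

Our proof relies on two features of the boundaries of boxes: they are
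connected, and their size grows subexponentially. It therefore does not
answer the following question from~\cite{BT}, where neither feature is
assumed.

\begin{question}
  Does Item~(\ref{item:1}) hold on every amenable transitive graph with
  $p_c<1$?
\end{question}

\subsection{Organization of the paper}
\label{sec:organization}

Section~\ref{sec:connected} describes the effect of sprinkling on one
connected set. In Section~\ref{sec:proof-lemma} we apply this to $n$
successive spheres and obtain Lemma~\ref{lem:exponential}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof-theorem}.
That section follows the renormalization of~\cite{BHS,BT}, with one
change. We give each box its own share of the sprinkling, which makes
the boxes independent and removes the need for the domination theorem
of Liggett, Schonmann and Stacey~\cite{LSS}. Dividing a sprinkling
among overlapping boxes is familiar from dynamic renormalization,
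see~\cite{GM,MT}.

\subsection{Notation, definitions}
\label{sec:notation}

We write $\N=\{0,1,\ldots\}$. For $A\subset\Z^d$, let $E(A)$ be the set
of nearest-neighbour edges with both endpoints in $A$. A \defn{subgraph}
of $\Z^d$ is a subset $Z$ of $E(\Z^d)$. Two vertices are
\defn{$Z$-connected inside $A$} if they lie in the same component of
$(A,Z\cap E(A))$, and $Z$ \defn{percolates in $A$} if this graph has an
infinite component.

A \defn{$p$-percolation} on a set of edges $F$ (by default $E(\Z^d)$)
is a random subset containing each edge of $F$ independently with
probability $p$. The critical parameter $p_c(Z)$ is the infimum of the
$p$ for which a $p$-percolation on $Z$ has an infinite component with
positive probability. One random subgraph \defn{stochastically
dominates} another if they can be coupled so that the first contains
the second.

For $r\ge1$, the \defn{sphere} $S_r=\Lambda_r\setminus\Lambda_{r-1}$ is
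the union of the $2d$ faces of $\Lambda_r$, so that
$|S_r|\le 2d(2r+1)^{d-1}$. Each face is connected, and any two faces
that are not opposite intersect. Since $d\ge2$, it follows that
\emph{the graph $(S_r,E(S_r))$ is connected}.

\section{Sprinkling on a connected set}
\label{sec:connected}

Let $V$ be a finite set, and let $(S,F)$ be a connected graph with
$\emptyset\ne S\subset V$. For a set $H$ of edges on $V$, let $K(H)$ be
the number of components of $(V,H)$ that meet $S$.

\begin{proposition}
  \label{prop:step}
  If $H$ is deterministic and $\xi$ is an $\eps$-percolation on $F$,
  then
  \[
    \E{K(H\cup\xi)-1}\le(1-\eps)\,(K(H)-1).
  \]
\end{proposition}

\begin{proof}
  Adding an edge of $F$ lowers $K$ by one if its endpoints are in
  different components, and leaves $K$ unchanged otherwise. Since
  $(S,F)$ is connected, an edge of the first kind exists as long as
  $K>1$. Adding such edges to $H$ one by one, we find a deterministic
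  set $T\subset F$ with
  \[
    |T|=K(H)-1\qquad\text{and}\qquad K(H\cup T)=1.
  \]
  (The set $T$ is a spanning tree on the components that meet $S$.)
  Adding the edges of $T\setminus\xi$ to $H\cup\xi$ brings $K$ down to
  $1$, so $K(H\cup\xi)-1\le|T\setminus\xi|$. The right-hand side has
  expectation $(1-\eps)|T|$.
\end{proof}

\section{Proof of Lemma~\ref{lem:exponential}}
\label{sec:proof-lemma}

We define graphs $Y_{2n}\subset Y_{2n-1}\subset\cdots\subset Y_n\subset Y$
on the vertex set $\Lambda_{2n}$ by revealing $\omega$ one sphere at a
time:
\[
  Y_{2n}=X\cap E(\Lambda_{2n}),\qquad
  Y_{r-1}=Y_r\cup\big(\omega\cap E(S_r)\big)\quad\text{for }n<r\le 2n.
\]
Let $N_r\ge1$ be the number of components of $Y_r$ that meet
$\Lambda_r$. It suffices to bound the probability that $N_n>1$.

Fix $n<r\le 2n$. Every vertex of $\Lambda_r$ is the start of an
infinite self-avoiding path in $X$. Stopping this path at its first
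visit to $S_r$ shows that the vertex is $X$-connected to $S_r$ inside
$\Lambda_r$. Hence a component of $Y_r$ or of $Y_{r-1}$ meets
$\Lambda_r$ if and only if it meets $S_r$. In the notation of
Section~\ref{sec:connected}, with $V=\Lambda_{2n}$ and
$(S,F)=(S_r,E(S_r))$, this gives
\[
  N_r=K(Y_r)\le|S_r|\qquad\text{and}\qquad N_{r-1}\le K(Y_{r-1}).
\]
The spheres are disjoint, so $\omega\cap E(S_r)$ is independent of
$Y_r$. We may thus apply Proposition~\ref{prop:step} conditionally on
$Y_r$, with $H=Y_r$, and obtain
\[
  \E{N_{r-1}-1}\le(1-\eps)\,\E{N_r-1}.
\]
Combining these $n$ inequalities with Markov's inequality,
\[
  \P{N_n>1}\le\E{N_n-1}\le(1-\eps)^n|S_{2n}|
  \le 2d(4n+1)^{d-1}(1-\eps)^n. \qed
\]

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-theorem}

Set $M=5^d$. For any $n\ge1$, a vertex $v$ lies in at most $M$ of the
boxes $B_e$. Indeed, an edge $e=\{x,y\}$ is determined by the integer
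point $x+y$, and $v\in B_e$ means that $\|x+y-v/n\|_\infty\le2$.

Now take an independent $s$-percolation on $E(B_e)$ for every $e$. The
union of these percolations contains the edges of $\Z^d$ independently,
each with probability at most $1-(1-s)^M$. By adding further
independent edges, we can therefore
\begin{equation}
  \label{eq:split}
  \text{enlarge this union to a $t$-percolation, for any
    $t\in[1-(1-s)^M,1]$.}
\end{equation}

\subsection{Proof of Item~(\ref{item:5})}

Apply~\eqref{eq:split} with $s=\eps/M$ and $t=\eps$. This allows us to
assume that $\omega$ contains independent $(\eps/M)$-percolations
$\omega_e$ on the sets $E(B_e)$. Call an edge $e=\{x,y\}$ \defn{good}
if $2nx$ and $2ny$ are $(X\cup\omega_e)$-connected inside $B_e$. Every
good edge belongs to $Y^{(n)}$. Since $X$ is deterministic, different
edges are good \emph{independently}.

Both $2nx$ and $2ny$ lie in $n(x+y)+\Lambda_n$.
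Lemma~\ref{lem:exponential}, applied to a translate of $X$ and with
$\eps/M$ in place of $\eps$, shows that each edge is good with
probability at least
\[
  p_n:=1-2d(4n+1)^{d-1}(1-\eps/M)^n.
\]
So $Y^{(n)}$ dominates a $p$-percolation whenever $p_n\ge p$, and
$p_n\to1$ as $n\to\infty$. \qed

\subsection{Proof of Items~(\ref{item:3}) and~(\ref{item:4})}
\label{sec:slab}

By the Peierls argument, there is $p_*<1$ such that a $p_*$-percolation
on the half-plane $\Z\times\{1,2,\ldots\}$ almost surely has an
infinite component (see~\cite[Sections~1.4 and~11.5]{Gri}). Fix
$n=n(\eps,d)$ with $p_n>p_*$. Then almost surely there is an infinite
self-avoiding path of good edges in
$\Z\times\{1,2,\ldots\}\times\{1\}^{d-2}$. For each edge $e$ of this
path, $B_e$ is contained in
\[
  D=\Z\times\N\times\{0,\ldots,4n\}^{d-2}.
\]
Joining the corresponding $Y$-paths shows that $Y$ percolates in $D$.
The set $D$ lies both in the half-space $\Z^{d-1}\times\N$ and in the
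slab with $L=4n$. \qed

\subsection{Proof of Item~(\ref{item:2})}

Keep $n$ as in Section~\ref{sec:slab}. Choose $s<1$ such that
$p_n\,s^{|E(\Lambda_{2n})|}\ge p_*$, and set $q=1-(1-s)^M<1$.
By~\eqref{eq:split}, we can construct a $q$-percolation $\eta$
containing independent $s$-percolations $\eta_e$ on the sets $E(B_e)$.
We do so independently of $\omega$ and of the $\omega_e$.

Call $e$ \defn{very good} if it is good and $\eta_e=E(B_e)$. Edges are
very good independently, each with probability at least $p_*$, so
almost surely there is an infinite self-avoiding path of very good
edges. If $\{x,y\}$ is very good, then $2nx$ and $2ny$ are
$(Y\cap\eta)$-connected. Hence $Y\cap\eta$ almost surely has an
infinite component. Conditionally on $Y$, the set $Y\cap\eta$ is a
$q$-percolation on $Y$, and Fubini's theorem gives $p_c(Y)\le q$ almost
surely. \qed

\subsection{Proof of Item~(\ref{item:1})}

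Two given vertices lie in $\Lambda_n$ for all large $n$. Letting
$n\to\infty$ in Lemma~\ref{lem:exponential} shows that they are
$Y$-connected almost surely. There are only countably many pairs of
vertices, so $Y$ is almost surely connected. \qed

\end{document}
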